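# The Sebastiani–Thom isomorphism without separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f,g$ be holomorphic functions on the same complex space, and let $F$ be a constructible complex. We prove that $\phi_{f+cg}F\cong\phi_g\phi_fF$ near $\{f=g=0\}$ for all $c\ne0$ if and only if every microlocal slope of $(f,g,F)$ is less than $1$. The isomorphism is natural and compatible with monodromy. Separated variables have no slopes, so this contains Massey's Sebastiani–Thom theorem. It also gives a Lê–Iomdin isomorphism for $f+g^N$ in the derived category, for arbitrary critical loci and with the exact threshold for $N$.

## 1. Introduction

Let $R$ be a regular Noetherian ring of finite Krull dimension, $X$ a complex analytic space, and $F\in D^b_c(X;R)$. For a holomorphic function $h$ put, as in [M1],
$$\phi_hF=(R\Gamma_{\{\operatorname{Re}h\le0\}}F)|_{V(h)},$$
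with monodromy $T_h$. Nearby cycles are shifted so that there is a triangle $\psi_hF\to\phi_hF\to F|_{V(h)}\xrightarrow{+1}$. Complexes on closed subsets are extended by zero. Throughout, $f,g:X\to\mathbb C$ are holomorphic and $V=\{f=g=0\}$.

### Previous results

*Separated variables.* Extending [ST], Massey [M1] proved
$$\phi_{f(x)+g(y)}(A\boxtimes B)|_V\cong\phi_fA\boxtimes\phi_gB$$
on a product of spaces, compatibly with monodromy; see also [Sch]. There are versions for étale sheaves [Il], filtered $\mathcal D$-modules [MSS] and mixed Hodge modules [Sa2]. These concern separated variables and external products.

*High powers.* Iomdin [Io], Lê [Lê], Siersma [Si] and M. Saito [Sa1] compared the Euler characteristic, zeta function and spectrum of $f+g^N$ and $f$ when the critical locus of $f$ is a curve. Massey [M4] gave formulas for Lê numbers in any dimension. For arbitrary $f,g$ on a smooth variety, Guibert, Loeser and Merle [GLM, Theorem 5.7] proved
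$$\mathcal S^\phi_f-\mathcal S^\phi_{f+g^N}=\Psi_\Sigma\big(\mathcal S_{g^N}(\mathcal S^\phi_f)\big)\quad\text{over }V$$
for $N>\gamma((f),(g))$, a bound defined by log resolutions. This is an identity in a Grothendieck ring of varieties.

*Stalks.* Massey [M2] compared the stalk cohomology of $\phi_g\phi_fF$ and $\phi_{f+cg}F$ at a point, for generic $c$, with an explicit correction term from the polar curve. He assumes that the support of $\phi_g\psi_fF$ has dimension at most zero there. This usually fails even for separated variables.

### New results

Locally embed $X$ in an open set $M\subset\mathbb C^n$ and extend $f,g$ to $M$. Let $\Lambda=SS(F)\subset T^*M$ be the microsupport.

**Definition.** A number $r$ is a *slope* of $(f,g,F)$ at $z\in V$ if there are $(x_i,\xi_i)\in\Lambda$ and $r_i\in\mathbb C$, with $(fg)(x_i)\ne0$, $x_i\to z$ and $r_i\to r$, such that the covectors
$$\xi_i+\frac{df}{f}(x_i)-r_i\frac{dg}{g}(x_i)$$
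are bounded.

This is an elementary form of the slopes studied by Sabbah [Sab] and Maisonobe [Mai] in the theory of Bernstein–Sato ideals. Slopes are positive rational numbers, and locally there are finitely many (Lemma 1).

**Theorem A.** *Suppose that every slope of $(f,g,F)$, at every point of $V$, is less than $1$. Then near $V$ the complex $\phi_{f+g}F$ is supported on $V$, and there is an isomorphism*
$$\theta:(\phi_{f+g}F)|_V\xrightarrow{\ \sim\ }\phi_g\phi_fF,$$
*natural in $F$, such that $\theta\,T_{f+g}=T_fT_g\,\theta$.*

Here $T_f$ stands for $\phi_g(T_f)$, which commutes with $T_g$. The hypothesis of Theorem A is also necessary, in the following sense.

**Theorem B.** *The following are equivalent.*

(a) *Every slope of $(f,g,F)$ is less than $1$.*

(b) *For every $c\in\mathbb C^*$, the complexes $\phi_{f+cg}F$ and $\phi_g\phi_fF$ are isomorphic near each point of $V$.*

*If $R$ is a field and $F$ is perverse, they are also equivalent to:*

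(c) *For every $c\in\mathbb C^*$, these two complexes have the same stalk Euler characteristics in a neighbourhood of $V$.*

**Corollary C.** *Let $f,g,F$ be arbitrary. Shrink $X$ around a point of $V$ so that there are finitely many slopes, and let $\lambda$ be the largest ($\lambda=0$ if there is none). For every integer $N>\lambda$ there are natural isomorphisms*
$$(\phi_{f+g^N}F)|_V\ \cong\ \phi_{g^N}\phi_fF\ \cong\ \phi_g\phi_fF\oplus(\psi_g\phi_fF)^{\oplus(N-1)}.$$
*The first carries $T_{f+g^N}$ to $T_fT_{g^N}$ and gives a distinguished triangle*
$$\psi_{g^N}\phi_fF\to(\phi_{f+g^N}F)|_V\to(\phi_fF)|_V\xrightarrow{+1}.$$
*If $1\le N\le\lambda$, then for some $c\neq0$ the complexes $\phi_{f+cg^N}F$ and $\phi_{g^N}\phi_fF$ are not isomorphic near $V$.*

Theorem A removes both the product decomposition of the space and that of the complex from the main theorem of [M1] (see §6). It assumes neither a Thom condition nor a bound on the dimension of any critical or polar locus. The triangle in Corollary C is the counterpart, for complexes of sheaves, of the identity of [GLM]. It holds on singular spaces and with integer coefficients, and in the setting of [GLM] one has $\lambda\le\gamma((f),(g))$. Hodge structures are not considered here. To my knowledge, Theorems A and B and Corollary C are new.

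## 2. Standard tools

We identify a holomorphic covector with its real part.

**(T1) Vanishing cycles** [KS, §8.6, Exercise VIII.13, §10.3]. The functor $\phi_h$ is naturally isomorphic to Deligne's vanishing cycle functor shifted by $-1$. It commutes with smooth pullback. Over a field it is exact for the perverse t-structure.

For a holomorphic function $\zeta$, the translation $w\mapsto w+\zeta$ identifies the coverings $\{e^w=h\}$ and $\{e^w=e^\zeta h\}$ in Deligne's definition. This gives natural isomorphisms
$$\iota_\zeta:\phi_h\xrightarrow{\sim}\phi_{e^\zeta h},\qquad \iota_{\zeta+2\pi i}=\iota_\zeta T_h.\tag{1}$$
The opposite orientation convention inverts all monodromies and does not affect Theorem A.

**(T2) Microsupport** [KS, 5.1.1, 5.4.4, 8.5.5]. If $\ell$ is a real function and $d\ell(x)\notin SS(E)$, then $(R\Gamma_{\{\ell\ge\ell(x)\}}E)_x=0$. If $\pi$ is proper on the support of $E$ and $(y,\omega)\in SS(R\pi_*E)$, then $(x,\pi^*\omega)\in SS(E)$ for some $x\in\pi^{-1}(y)$.

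For $F\in D^b_c$, the set $SS(F)$ is the union of the closures of the conormal bundles of the strata with nonzero normal Morse complex (see also [M2, §1]). Thus it is analytic and $\mathbb C^*$-conic, and the canonical form $\xi\cdot dx$ vanishes on it. Over a field, $SS(F)=\bigcup_jSS({}^pH^jF)$.

**(T3) Small balls** [KS, 8.3.12, 5.4.8, 8.4.7]. Let $\rho=|x-z|^2$ and $B=\{\rho<\varepsilon^2\}$. A given closed conic subanalytic isotropic subset of $T^*M$ contains neither of $\pm d\rho(x)$ for any $x\in\partial B$, once $\varepsilon$ is small. For an $\mathbb R$-constructible $E$ and small $\varepsilon$,
$$R\Gamma_BE\cong E_{\bar B},\qquad R\Gamma(\bar B;E)\cong E_z.$$
Moreover every covector of $SS(E_{\bar B})$ has the form $\xi+\kappa\,d\rho$, with $\xi\in SS(E)$, $\kappa\in\mathbb R$, and $\kappa=0$ off $\partial B$.

**(T4) Open embeddings** [KS, 6.3.1, 6.3.2]. Let $j$ be the inclusion of an open set $\Omega$ in an open subset of a real vector space, and let $E\in D^b(\Omega)$. In each case below, every point $(y,\omega)$ of the indicated set is a limit of points $(y_i,\omega_i+\nu_i)$ with $(y_i,\omega_i)\in SS(E)$ and $\nu_i$ as described.

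1. Let $\ell\neq0$ be real linear. For $SS(Rj_*E)$ with $\Omega=\{\ell>0\}$, and for $SS(j_!E)$ with $\Omega=\{\ell<0\}$, one has $\nu_i\in\mathbb R_{\ge0}\,d\ell$.
2. Let $\Omega$ be the complement of a linear subspace $Z$. For the part of $SS(j_!E)$ over $Z$, each $\nu_i$ annihilates $Z$, and $\operatorname{dist}(y_i,Z)\,|\omega_i|\to0$.

**(T5) Characteristic cycles.** Let $K$ be a perverse sheaf over a field, with nowhere dense support in $M$. We normalize $CC(K)$ to be effective. Its support is $SS(K)$, and it is determined by the stalk Euler characteristics of $K$. Let $h$ be holomorphic with $h(0)=0$.

1. (Ginsburg, Lê, Sabbah; see [M2, Theorems 1.1, 1.2].) Suppose $\operatorname{supp}\phi_hK\subset\{0\}$ near $0$. Then, near $0$, the translate $CC(K)+dh$ meets the zero section at most at $0$, with intersection number $\dim(\phi_hK)_0$.
2. ([M3, Theorem 2.10].) Let $Y$ be the closure in $T^*M\times\mathbb C$ of the family of cycles $CC(K)+dh/c$, $c\neq0$. Over a neighbourhood of $0$, one has $Y\cdot\{c=0\}=CC(\phi_hK)$.

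In [M3] the second statement is projectivized, and uses the exceptional divisor of the blow-up of $CC(K)$ along the graph of $dh$. The two forms agree. Indeed, $Y$ is the deformation to the corresponding normal cone, and the assumption on the support excludes the zero section as a component.

## 3. Slopes

Slopes do not depend on the extensions of $f,g$, because $\Lambda$ is stable under adding multiples of $dk$ when $k|_X=0$. They are unchanged when $M$ is replaced by $M\times\mathbb C^p\supset M\times0$. Hence they do not depend on the embedding.

By the definition, multiplying $f$ and $g$ by units does not change the slopes. Neither does pulling everything back to $X\times\mathbb C$. The slopes of $(f,g^N,F)$ are those of $(f,g,F)$ divided by $N$.

Put
$$W^\circ=\Big\{(x,\eta,s,t)\in T^*M\times\mathbb C^2:\ (fg)(x)\ne0,\ \ \eta-s\frac{df}f-t\frac{dg}g\in\Lambda_x\Big\},$$
and let $W$ be its closure. Since $W^\circ$ is a difference of analytic sets, $W$ is analytic. It is conic in $(\eta,s,t)$. Since $\xi\cdot dx$ vanishes on $\Lambda$, we have
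$$\eta\cdot dx=s\frac{df}f+t\frac{dg}g\tag{2}$$
after pullback by any holomorphic map from a connected manifold to $W$ whose image meets $W^\circ$.

The following properties are essentially classical [KK, Sab, Mai]. We include proofs.

**Lemma 1.**

(i) *Along a holomorphic arc $(\mathbb C,0)\to W$ not contained in $\{fg=0\}$, one has $s(0)\operatorname{ord}f+t(0)\operatorname{ord}g=0$.*

(ii) *Let $w=(z,\eta,s,t)\in W$ with $z\in V$ and $(s,t)\neq0$. Then $st\ne0$, and $r=-t/s$ is a positive rational number and a slope at $z$. Every slope arises in this way. If $r<1$, then $g/f\to0$ as a point of $W^\circ$ tends to $w$.*

(iii) *Only finitely many slopes occur over a compact subset of $V$.*

(iv) *The conic analytic set $W_0=\{(x,\eta):(x,\eta,0,0)\in W\}$ is isotropic.*

*Proof.* (i) Take residues in (2).

(ii) By curve selection there is an arc as in (i) through $w$. Both orders are positive, so $st\neq0$ and $r=\operatorname{ord}f/\operatorname{ord}g$. Rescaling to $s=1$ shows that these numbers $r$ are exactly the slopes.

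Let $r<1$. If $g/f$ did not tend to $0$, the closure in $W\times\mathbb P^1$ of the graph of $g/f$ on $W^\circ$ would contain a point $(w,p)$ with $p\neq0$. This closure is analytic. Curve selection at $(w,p)$ would give an arc through $w$ with $\operatorname{ord}g\le\operatorname{ord}f$, contradicting (i).

(iii) The projectivization of $W|_V$ is a closed analytic subset of $M\times\mathbb P^{n+1}$. Only finitely many of its irreducible components meet the inverse image of a compact set. On each component the locus $(s,t)\neq0$ is connected. There $-t/s$ is continuous and rational, hence constant.

(iv) Let $Z$ be an irreducible component of $W\cap\{s=t=0\}$. It is a proper subset of an irreducible component $W'$ of $W$. In the normalized blow-up of $W'$ along $Z$, choose an exceptional component $D$ mapping onto $Z$. Near a general point of $D$, write $D=\{y=0\}$, $f=y^pf_1$ and $g=y^qg_1$, with $f_1,g_1$ units. Then
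$$\eta\cdot dx=\frac{ps+qt}{y}\,dy+s\frac{df_1}{f_1}+t\frac{dg_1}{g_1}.$$
Since $s$ and $t$ vanish on $D$, the first coefficient is holomorphic, and the whole form restricts to zero on $D$. The map $D\to Z$ is generically submersive, so $\eta\cdot dx$ vanishes on $Z$. ∎

## 4. Proof of Theorem A

Assume that all slopes are less than $1$, and put $h=f+g$.

### 4.1. The support

Suppose that points $x_i\in V(h)\setminus V$ tend to a point of $V$, and that $dh(x_i)\in\Lambda$. At these points $g=-f\neq0$. So the covector $\xi_i=-dh/f\in\Lambda$ satisfies $\xi_i+df/f-dg/g=0$. This makes $1$ a slope, which is excluded.

Thus $dh(x)\notin\Lambda$ for $x\in V(h)\setminus V$ near $V$. By (T2), $\phi_hF$ vanishes at those points.

### 4.2. The comparison maps

We use a variant of the quadrant in [M1, Lemma 1.2]. Put
$$P=\{\operatorname{Re}f\le0\},\qquad Q=\{\operatorname{Re}h\le0\}.$$
Apply $R\Gamma_Q$ to the two triangles
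$$R\Gamma_PF\to F\to R\Gamma_{\{\operatorname{Re}f>0\}}F\xrightarrow{+1},\qquad (R\Gamma_PF)_{\{f\ne0\}}\to R\Gamma_PF\to\phi_fF\xrightarrow{+1},$$
and restrict to $V$. Since $h=g$ on $V(f)$, we obtain canonical maps
$$(\phi_hF)|_V\xleftarrow{\ \alpha\ }(R\Gamma_{P\cap Q}F)|_V\xrightarrow{\ \beta\ }\phi_g\phi_fF.\tag{3}$$
They are isomorphisms provided that the complexes
$$C_1(F)=R\Gamma_QR\Gamma_{\{\operatorname{Re}f>0\}}F,\qquad C_2(F)=R\Gamma_Q\big((R\Gamma_PF)_{\{f\ne0\}}\big)$$
have zero stalks at every $z\in V$.

Fix $z$, a small ball $B$ about it, and the map $\pi=(f,g):M\to\mathbb C^2$. Let $u,v$ be the coordinates of $\mathbb C^2$. Define $P,Q,C_1,C_2$ on $\mathbb C^2$ by using $u,v$ in place of $f,g$. Put
$$G=R\pi_*(F_{\bar B}).$$

Let $E$ be $\mathbb R$-constructible and $A$ an open or closed semianalytic set. For small $\varepsilon$, (T3) gives
$$(R\Gamma_AE)_{\bar B}\cong R\Gamma_BR\Gamma_AE\cong R\Gamma_AR\Gamma_BE\cong R\Gamma_A(E_{\bar B}).$$
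Also $(E_A)_{\bar B}=(E_{\bar B})_A$. Hence $C_j(F)_{\bar B}\cong C_j(F_{\bar B})$ for small $\varepsilon$. The functors $C_j$ commute with proper direct image by $\pi$. Proper base change and (T3) now give
$$C_j(G)_0\cong R\Gamma(V\cap\bar B;C_j(F))\cong C_j(F)_z.\tag{4}$$

The complex $G$ need not be complex constructible near $0$. The following estimate is all that we need about it.

### 4.3. The microlocal estimate

**Lemma 2.** *For small $\varepsilon$ there are $\delta,C>0$ such that every $(u,v;\,a\,du+b\,dv)\in SS(G)$ with $uv\neq0$ and $|u|+|v|<\delta$ satisfies*
$$|a|\le\tfrac12|b|,\qquad |au|\le C|bv|.\tag{5}$$

*Proof.* By Lemma 1(iv) and (T3), we may assume $d\rho(x)\notin W_0$ for all $x\in\partial B$.

Suppose the assertion fails. Then there are points $(u_i,v_i;a_i,b_i)\in SS(G)$ with $u_iv_i\neq0$ and $(u_i,v_i)\to0$ such that, for each $i$,
$$|a_i|>\tfrac12|b_i|\quad\text{or}\quad|a_iu_i|>i\,|b_iv_i|.\tag{6}$$
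In particular $a_i\neq0$. By (T2) and (T3) there are $x_i\in\bar B\cap\pi^{-1}(u_i,v_i)$ with
$$a_i\,df+b_i\,dg=\xi_i+\kappa_i\,d\rho\quad\text{at }x_i.$$
Here $\xi_i\in\Lambda$, and $\kappa_i$ is real and vanishes unless $x_i\in\partial B$. Therefore
$$(x_i,\ \kappa_i\,d\rho(x_i),\ a_iu_i,\ b_iv_i)\in W^\circ.$$
Rescale the last three entries by a positive number so that they have total norm $1$. A subsequence converges to a point $(x,\eta,s,t)\in W$ with $x\in V\cap\bar B$.

If $(s,t)=0$, then $\eta\neq0$. In that case $x\in\partial B$ and $\eta$ is a nonzero multiple of $d\rho(x)$, contradicting $d\rho(x)\notin W_0$.

So $(s,t)\neq0$. By Lemma 1(ii) and the hypothesis on slopes,
$$\frac{|b_iv_i|}{|a_iu_i|}\to r\in(0,1),\qquad\frac{v_i}{u_i}\to0.$$
Consequently $|b_i/a_i|\to\infty$. Both alternatives in (6) fail for large $i$, a contradiction. ∎

**Lemma 3.** *If $G\in D^b(\mathbb C^2)$ satisfies (5), then $C_1(G)_0=C_2(G)_0=0$.*

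*Proof.* We work in $\{|u|+|v|<\delta\}$.

First let $E$ be any complex supported on a coordinate axis. If the axis is $\{u=0\}$, both $C_j(E)$ vanish by definition. On the axis $\{v=0\}$ the sets $P$ and $Q$ coincide. So in that case $C_1(E)=0$, and $C_2(E)=(R\Gamma_PE)_{\{u\ne0\}}$ has zero stalk at $0$.

The complex $G_{\{uv=0\}}$ is an extension of two complexes supported on axes. We may therefore replace $G$ by $G_{\{uv\ne0\}}$.

Let $(a,b)$ be a covector of $SS(G)$ at a point with $v=0$ and $u\neq0$. By (T4.2), $a=\lim a_i$ for points $(u_i,v_i;a_i,b_i)\in SS(G)$ with $v_i\ne0$, $u_i\to u$ and $b_iv_i\to0$. The second inequality in (5) gives $a=0$. Hence
$$|a|\le\tfrac12|b|\quad\text{on all of }SS(G)\text{ over }\{u\neq0\}.\tag{7}$$

In particular $-du\notin SS(G)$ over $\{u\ne0\}$. By (T2), $R\Gamma_PG$ has zero stalks where $\operatorname{Re}u=0$ and $u\neq0$. Thus $(R\Gamma_PG)_{\{u\ne0\}}\cong G_{\{\operatorname{Re}u<0\}}$. So $C_j(G)\cong R\Gamma_QG_j$, where
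$$G_1=R\Gamma_{\{\operatorname{Re}u>0\}}G,\qquad G_2=G_{\{\operatorname{Re}u<0\}}.$$

By (T4.1) and (7), every covector of $SS(G_j)$ at $0$ is a limit of covectors $(a_i+\kappa_i,b_i)$ with $\kappa_i\ge0$ and $|a_i|\le|b_i|/2$. If $b_i\to-1$, then $\liminf\operatorname{Re}(a_i+\kappa_i)\ge-\frac12$. Therefore $-du-dv\notin SS(G_j)$ at $0$. Applying (T2) with $\ell=-\operatorname{Re}(u+v)$ gives $(R\Gamma_QG_j)_0=0$. ∎

By (4) and Lemmas 2 and 3, both maps in (3) are isomorphisms.

### 4.4. Monodromy

Let $q:X\times\mathbb C\to X$ be the projection, $\zeta$ the coordinate on $\mathbb C$, and $\sigma$ the translation $\zeta\mapsto\zeta+2\pi i$. The triple $(e^\zeta f,e^\zeta g,q^*F)$ has the same slopes as $(f,g,F)$. So (3), applied to this triple, gives an isomorphism
$$\Theta=\beta\alpha^{-1}:(\phi_{e^\zeta h}q^*F)|_{V\times\mathbb C}\xrightarrow{\sim}\phi_{e^\zeta g}\phi_{e^\zeta f}q^*F.$$
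The triple is $\sigma$-invariant and (3) is canonical, so $\sigma^*\Theta=\Theta$.

Smooth pullback and (1) give isomorphisms
$$I:q^*\big((\phi_hF)|_V\big)\to(\phi_{e^\zeta h}q^*F)|_{V\times\mathbb C},\qquad J:q^*\phi_g\phi_fF\to\phi_{e^\zeta g}\phi_{e^\zeta f}q^*F,$$
with $\sigma^*I=I\circ q^*T_h$ and $\sigma^*J=J\circ q^*(T_fT_g)$.

Since $Rq_*q^*\cong\mathrm{id}$, the functor $q^*$ is fully faithful. Hence $J^{-1}\Theta I=q^*\theta$ for a unique isomorphism $\theta$, which is natural in $F$. Applying $\sigma^*$ and using $q\sigma=q$ gives $\theta=(T_fT_g)^{-1}\theta\,T_h$. This proves Theorem A. ∎

## 5. Proof of Theorem B

The triple $(f,cg,F)$ has the same slopes as $(f,g,F)$, and $\phi_{cg}\cong\phi_g$. So Theorem A gives (a)⇒(b). The implication (b)⇒(c) is clear.

It suffices to prove (c)⇒(a) for perverse sheaves over a field. To see this, suppose that (b) holds for a general $F$, and let $r$ be a slope. After passing to a subsequence, $r$ is realized on one irreducible component of $\Lambda$. The corresponding Morse complex is a nonzero perfect complex, so its derived reduction to some residue field $k=R/\mathfrak m$ is nonzero. Thus that component lies in $SS(F')$ for some $F'={}^pH^j(F\otimes^L_Rk)$, and $r$ is a slope of $(f,g,F')$. Since $k$ is a perfect $R$-module, vanishing cycles commute with $\otimes_R^Lk$. They also commute with ${}^pH^j$. So $F'$ satisfies (b), and hence (c).

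From now on $F$ is perverse over a field and satisfies (c). Suppose, for a contradiction, that $r\ge1$ is a slope at $z=0$. Replacing $M$ by $M\times\mathbb C$ if necessary, we assume that $\operatorname{supp}F$ is nowhere dense. Shrink $M$ so that (T5.2) for $F$ and $f$ holds over all of $M$.

We first reduce to isolated critical points by adding powers of the coordinates, as in [Io, M4]. We then adapt the argument of Lê–Saito [LS] and Teissier [Te] for families with constant Milnor number.

### Step 1. An arc

Choose an arc $(x,\eta,s,t)(\tau)$ in $W$ that lies in $W^\circ$ for $\tau\ne0$ and has $x(0)=0$, $s(0)=1$, $t(0)=-r$. Let $m\geq1$ be the order of $g$ along it. By Lemma 1(i), $f$ has order $rm\ge m$. So
$$c(\tau)=\frac{tf}{sg}$$
is holomorphic at $0$ and nonzero for small $\tau\neq0$. Put $c_0=c(0)$, which may be zero.

For $\tau\ne0$, the covector $\xi(\tau)=\frac gt\big(\eta-s\frac{df}f-t\frac{dg}g\big)$ lies in $\Lambda$, and
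$$\xi+\frac{df}c+dg=\frac gt\,\eta=O(\tau^m).\tag{8}$$
Here $df$ and $dg$ are covectors at $x(\tau)$.

### Step 2. Reduction to isolated critical points

For a tuple $\mathbf N=(N_1,\dots,N_n)$ of integers greater than $m$, put $g_{\mathbf N}=g+\sum_jx_j^{N_j}$. Define perverse sheaves
$$K_{c,\mathbf N}=\phi_{f/c+g_{\mathbf N}}F\quad(c\ne0),\qquad K_{0,\mathbf N}=\phi_{g_{\mathbf N}}\phi_fF.$$
Define $K_c$ in the same way, with $g$ in place of $g_{\mathbf N}$.

Let $Y_{\mathbf N}$ be the closure of the family of cycles
$$CC(F)+df/c+dg_{\mathbf N},\qquad c\ne0,$$
in $T^*M\times\mathbb C$, with coordinates $(x,\eta,c)$. It is effective and of pure dimension $n+1$. By (T5.2), its fibre at $c=0$ is $CC(\phi_fF)+dg_{\mathbf N}$. Put
$$S_{\mathbf N}=|Y_{\mathbf N}|\cap\{\eta=0\},\qquad L=\{x=0,\ \eta=0\},\qquad o_c=(0,0,c)\in L.$$

There are countably many $\mathbf N$, and each $S_{\mathbf N}$ has countably many irreducible components. A component not containing $L$ meets $L$ in a countable set. So we can choose $c_1\neq c_0$ such that
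$$\text{for every }\mathbf N,\text{ every component of }S_{\mathbf N}\text{ through }o_{c_1}\text{ contains }L.\tag{9}$$

Let $E$ be any constructible complex and $H$ any holomorphic function vanishing at $0$. By Lemma 1(iii), the slopes of $(H,x_j^N,E)$ near $0$ are less than $1$ for large $N$. Theorem A then gives $\phi_{H+x_j^N}E\cong\phi_{x_j^N}\phi_HE$ near $0$. Choosing $N_1,\dots,N_n$ successively large enough, we obtain near $0$
$$K_{c,\mathbf N}\cong\phi_{x_n^{N_n}}\cdots\phi_{x_1^{N_1}}K_c\qquad\text{for both }c=c_0\text{ and }c=c_1.$$
Fix this $\mathbf N$. Near $0$, these two perverse sheaves have support in $\{0\}$.

By (c), $K_{c_0}$ and $K_{c_1}$ have the same characteristic cycle near $0$. By (T5.2), so do their iterated vanishing cycles. Hence
$$\dim(K_{c_0,\mathbf N})_0=\dim(K_{c_1,\mathbf N})_0.\tag{10}$$

### Step 3. No critical point splits off

By (T5.1), the set $S_{\mathbf N}\cap\{c=c_j\}$ is contained in $\{o_{c_j}\}$ near $o_{c_j}$, for $j=0,1$. So $S_{\mathbf N}$ has dimension at most $1$ at both points. Near them the intersection $Y_{\mathbf N}\cdot\{\eta=0\}$ is proper, and it is an effective $1$-cycle with support $S_{\mathbf N}$.

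Write this cycle as $\mu L+\Gamma$, where $L$ is not a component of $\Gamma$. The number $\mu$ is the same at both points. It is $0$ if $L\not\subset S_{\mathbf N}$, and otherwise it is the intersection multiplicity along the irreducible component $L$. By (T5.1) and associativity of proper intersections,
$$\dim(K_{c_j,\mathbf N})_0=\mu+(\Gamma\cdot\{c=c_j\})_{o_{c_j}}.$$
For $j=1$ the last term vanishes, by (9). By (10) it also vanishes for $j=0$. Since $\Gamma$ is effective,
$$S_{\mathbf N}\subset L\quad\text{near }o_{c_0}.\tag{11}$$

### Step 4. The contradiction

By (8) and the inequalities $N_j>m$, the map
$$\tau\mapsto\big(x(\tau),\ \xi+df/c+dg_{\mathbf N},\ c(\tau)\big)$$
extends to a holomorphic arc in $|Y_{\mathbf N}|$ through $o_{c_0}$. Along this arc the coordinate $\eta$ and the function $g_{\mathbf N}$ satisfy
$$\eta=O(\tau^m),\qquad\operatorname{ord}g_{\mathbf N}=m.\tag{12}$$

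Work in a neighbourhood of $o_{c_0}$ where (11) holds. Let $Y'$ be an irreducible component of $|Y_{\mathbf N}|$ there that contains the arc. By (11), $\eta$ is not identically zero on $Y'$. Let $\widetilde Y\to Y'$ be the normalized blow-up of the ideal $(\eta_1,\dots,\eta_n)$.

Let $D$ be any component of the exceptional divisor. It has dimension $n$, and by (11) it maps with finite fibres to $L\times\mathbb P^{n-1}$. So $x=0$ on $D$, and $c$ is not constant on $D$. Near a general point of $D$ we can therefore choose coordinates $(y,c,y_2,\dots,y_n)$ on $\widetilde Y$ such that $D=\{y=0\}$ and $(\eta_1,\dots,\eta_n)=(y^e)$ for some $e\geq1$.

Put $H=f+cg_{\mathbf N}$. Since $\xi\cdot dx$ vanishes on $\Lambda$, on $\widetilde Y$ we have
$$dH=c\,\eta\cdot dx+g_{\mathbf N}\,dc.$$
The $dy$-component gives $\partial_yH=O(y^e)$. As $H$ vanishes on $D$, it follows that $H=O(y^{e+1})$. As $x$ vanishes on $D$, we also have $\partial_cx=O(y)$. The $dc$-component then gives
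$$g_{\mathbf N}=\partial_cH-c\,\eta\cdot\partial_cx=O(y^{e+1}).$$

This holds for every $D$. By normality, the quotient of $g_{\mathbf N}$ by any local generator of $(\eta_1,\dots,\eta_n)$ is holomorphic on $\widetilde Y$, and it vanishes on the exceptional divisor. The fibre over $o_{c_0}$ is compact and lies in that divisor. Hence $|g_{\mathbf N}|=o(|\eta|)$ on $Y'$ at $o_{c_0}$. This contradicts (12) and proves Theorem B. ∎

## 6. Consequences

### Massey's theorem

Let $X=X_1\times X_2$ and $F=A\boxtimes B$, with $f$ a function on $X_1$ and $g$ a function on $X_2$. Then $SS(F)\subset SS(A)\times SS(B)$.

If a slope existed, its first components would give covectors $\xi_i\in SS(A)$ with $\xi_i+df/f$ bounded, at points tending to $V(f)$. A limit would be a point with $s=1$ and $f=0$ in the variety $W$ of $(f,1,A)$. This contradicts Lemma 1(i). So there are no slopes, and Theorem A applies.

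The formal Künneth isomorphism [M1, Proposition 1.4] gives
$$\phi_g\phi_f(A\boxtimes B)\cong\phi_g(\phi_fA\boxtimes B)\cong\phi_fA\boxtimes\phi_gB.$$
We recover the main theorem of [M1], including its statements on support and monodromy.

### Proof of Corollary C

The slopes of $(f,g^N,F)$ are all less than $1$ exactly when $N>\lambda$. So Theorem A gives the first isomorphism and its compatibility with monodromy, and Theorem B gives the last assertion. The triangle is the standard triangle for $\phi_{g^N}$, applied to $K=\phi_fF$.

The covering $\{e^w=g^N\}$ is a disjoint union of $N$ copies of the covering $\{e^w=g\}$. So the specialization map for $g^N$ is the diagonal map
$$K|_V\to(\psi_gK[1])^{\oplus N}.$$
Subtract the first component from the others and take the shifted cone. This gives $\phi_{g^N}K\cong\phi_gK\oplus(\psi_gK)^{\oplus(N-1)}$. ∎

For example, take $F=\mathbb Z_X$ and $z\in V$. For all $N>\lambda$, the reduced integral cohomology in degree $j-1$ of the Milnor fibre of $f+g^N$ at $z$ is
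$$H^j(\phi_g\phi_f\mathbb Z_X)_z\ \oplus\ H^j(\psi_g\phi_f\mathbb Z_X)_z^{\oplus(N-1)}.$$
This holds in every degree, torsion included, with no assumption on $X$, $f$ or $g$.

### Slopes from a resolution

Let $X$ be smooth, $F$ constant, and $\{fg=0\}$ nowhere dense. Take a log resolution of $\{fg=0\}$. Lift a sequence defining a slope $r$ and pass to a convergent subsequence. Its limit lies on a divisor $D=\{y=0\}$ with $\operatorname{ord}_Dg>0$.

In normal crossing coordinates, the $dy$-coefficient of the pullback of $df/f-r_i\,dg/g$ is
$$\frac{\operatorname{ord}_Df-r_i\operatorname{ord}_Dg}{y}+O(1).$$
It is bounded while $y\to0$, so $r=\operatorname{ord}_Df/\operatorname{ord}_Dg$. The bound $\gamma((f),(g))$ of [GLM] is the infimum, over log resolutions, of the largest such ratio. Hence $\lambda\le\gamma((f),(g))$.

### Monomials

Let $f=\prod x_j^{a_j}$ and $g=\prod x_j^{b_j}$, with constant coefficients. Then
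$$\frac{df}f-r\frac{dg}g=\sum_j(a_j-rb_j)\frac{dx_j}{x_j}.$$
So the slopes are exactly the ratios $a_j/b_j$ with $a_j,b_j>0$. The conditions of Theorem B hold if and only if every shared variable has a larger exponent in $g$ than in $f$. For instance, near $V$,
$$\phi_{xy^2+x^2z^3}\,\mathbb Z\cong\phi_{x^2z^3}\,\phi_{xy^2}\,\mathbb Z.$$

The pair $f=xy$, $g=x$ has slope $1$. Here $\phi_{f+cg}\mathbb Z$ is supported at $(0,-c)$, whereas $\phi_g\phi_f\mathbb Z$ is supported at the origin. The map $(f,g)$ has no critical points off $\{fg=0\}$. So the slope condition cannot be replaced by a condition on the critical points of $(f,g)$ in that open set.
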